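# Gibbs states from stationarity in the infinite-dimensional Hubbard model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Derivations of the Gibbs state from dynamical stability postulate an environment and require stability under all weak couplings to it. On a lattice with infinitely many neighbours per site, the environment of a site is the rest of the lattice, and the coupling is fixed and strong. We show that stationarity then enforces equilibrium. For the Hubbard model with any interaction $U\neq0$, every homogeneous stationary solution of the dynamical mean-field equations with rapidly decaying Green functions is thermal, unless one spin species is empty or full. No stability assumption is needed. The proof rests on a non-perturbative H-theorem for one interacting site in a fermionic reservoir, together with its equality case.

## 1 Introduction

Statistical mechanics assigns to a system in equilibrium the *Gibbs state*
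$$\rho\propto e^{-\beta(H-\mu N)},$$
or, in infinite volume, a Kubo–Martin–Schwinger (KMS) state. One way to justify this choice is to show that other stationary states are fragile. Haag, Kastler and Trych-Pohlmeyer [HKT74] did so for infinite systems with integrable time correlations. Frigerio, Gorini and Verri [FGV86] treated systems with discrete spectrum in contact with environments. Blakaj, Caro, Kouraich, Malz and Wolf [BCK+25] recently removed the "zeroth law" from that argument and showed that environments of harmonic oscillators suffice.

In all these results stability is a hypothesis, and it quantifies over all perturbations. A piece of matter, however, has one Hamiltonian, and the environment of each of its parts consists of the other parts. One would like to know whether *being stationary* already forces such a system to be thermal. For lattice systems, current structural results assume that the steady state is an equilibrium state of some local interaction and that the conserved quantities are known [JPS26].

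We study this question for the Hubbard model
$$H=-\frac{v}{\sqrt z}\sum_{x\sim y}\sum_\sigma c^*_{x\sigma}c_{y\sigma}+U\sum_x n_{x\uparrow}n_{x\downarrow}$$
on the Bethe lattice with coordination number $z\to\infty$. This limit is described by dynamical mean-field theory (DMFT) [MV89, GKKR96, ATE+14]: each site is coupled to a free fermionic reservoir whose two-point functions reproduce those of the site. We take these equations as the definition of the model.

Whether they thermalize has been studied extensively. Perturbation theory predicts a long non-thermal plateau followed by kinetic relaxation [MK08]. Simulations find fast thermalization at intermediate $U$, and trapping in non-thermal states on accessible time scales at small and large $U$ [EKW09]. In the closely related Falicov–Kimball model, non-thermal states persist forever [EK08].

The main result of this paper is that **for every $U\ne0$, all homogeneous stationary solutions with rapidly decaying Green functions are thermal** (Theorem 3.1). The only exception occurs when one spin species is empty or full, so that the other is free. Consequently, a quench that converges to such Green functions, with fading memory, has thermalized (Corollary 3.6). We do not prove that quenches converge, and the decay is an assumption; see Remark 3.8.

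Conceptually, the environment and the balance with it are now consequences of the equations. The underlying statement (Theorem 3.2) concerns one environment and one coupling of arbitrary strength. An interacting site never lowers the entropy of the energy distribution in a reservoir, and it leaves that distribution unchanged only in equilibrium. Rigorous results on strictly positive entropy production have mainly concerned thermal reservoirs with weak or generic interactions [FMU03, AS06, JP07].

Technically, we use no expansion in $U$ or $v$, and we assume neither uniqueness of the steady state nor asymptotic completeness. An entropy balance shows that the scattered field is Gaussian. This yields detailed balance for every two-particle collision with nonzero amplitude. Causality then shows that the amplitude cannot vanish on an open set, an idea familiar from the Coleman–Mandula theorem [CM67]. The last step is a Cauchy functional equation, as in [FGV86, BCK+25].

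## 2 Preliminaries and Previous Results

We write $\hat g(\omega)=(2\pi)^{-1/2}\int g(t)e^{i\omega t}dt$ and $g_t=g(\cdot-t)$. Functions of $\omega$ act as Fourier multipliers. All states are even, and $[X,Y\}$ denotes the graded commutator. We put $s(x)=-x\log x-(1-x)\log(1-x)$. The spin index is omitted where it plays no role.

**A site in contact with a reservoir.** Let $\mathcal A$ be the CAR algebra generated by the site operators $c_\sigma$ and the reservoir operators $\psi^*_\sigma(g)$, which are linear in $g\in L^2(\mathbb R;\mathbb C^k)$. The free dynamics $\tau^0_t$ fixes $c_\sigma$ and maps $\psi^*(g)$ to $\psi^*(g_t)$. The dynamics $\tau$ is its bounded perturbation by
$$V=H_{\rm site}+\sum_\sigma\bigl(c^*_\sigma\psi_\sigma(e_\sigma)+\psi^*_\sigma(e_\sigma)c_\sigma\bigr),\qquad H_{\rm site}=\sum_\sigma\varepsilon_\sigma n_\sigma+Un_\uparrow n_\downarrow .$$
We write
$$X(t)=\tau_t(X),\quad V_t=\tau^0_t(V),\quad A_\sigma=|\hat e_\sigma|^2,\quad c^*[w]=\int w(t)c^*(t)\,dt,\quad c[w]=c^*[w]^* .$$
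For measurable $f_\sigma:\mathbb R\to[0,1]$, let $\gamma_f$ be the gauge-invariant quasi-free state of the reservoir with $\gamma_f(\psi_\sigma^*(g)\psi_{\sigma'}(h))=\delta_{\sigma\sigma'}\langle h,f_\sigma g\rangle$.

**Assumption 2.1** (Reservoir). *The functions $(1+t^2)e_\sigma$ and $\omega\hat e_\sigma$ are square integrable, and $f_\sigma$ is continuous on the open set $\{A_\sigma>0\}$.*

Put $w_g(t)=\langle e_t,g\rangle$, so that $\hat w_g(\omega)=\sqrt{2\pi}\,\langle\hat e(\omega),\hat g(\omega)\rangle$. Then
$$\frac{d}{dt}\,\tau_t\bigl(\psi^*(g_{-t})\bigr)=i\,w_g(t)\,c^*(t).\tag{2.1}$$
If $A$ is continuous, then $w_g\in L^1$ for a dense set of $g$. Moreover, every $w$ with $\hat w\in C_c^\infty(\{A>0\})$ is of the form $w_g$. The limits $t\to-\infty$ and $t\to+\infty$ of $\tau_t(\psi^*(g_{-t}))$ therefore exist in norm. They define the *incoming field* $a^*(g)$ and the *outgoing field* $b^*(g)$. These extend to $*$-homomorphisms $a,b$ from the reservoir algebra into $\mathcal A$ that intertwine $\tau^0$ with $\tau$, and
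$$b^*(g)-a^*(g)=i\,c^*[w_g].\tag{2.2}$$

**Definition 2.2** (Steady state). *A steady state is a $\tau$-invariant state $\Omega$ on $\mathcal A$ with $\Omega\circ a=\gamma_f$.*

Every Cesàro limit point of the evolution of a product $\rho\otimes\gamma_f$ is a steady state. To a steady state we associate the positive measures $\nu^{\lessgtr}$ and the matrix-valued multiplier $F'$ given by
$$\Omega(c^*(t)c)=\int e^{i\omega t}d\nu^<,\qquad \Omega(c\,c^*(t))=\int e^{i\omega t}d\nu^>,\qquad \Omega(b^*(g)b(h))=\langle h,F'g\rangle .$$
The *outgoing distribution* is $f'=\langle\hat e,F'\hat e\rangle/A$ where $A>0$, and $f'=f$ elsewhere.

**Self-consistent reservoirs.** We allow a random alloy of finitely many site types $i$, with probabilities $p_i>0$ and parameters $\varepsilon_{i\sigma},U_i$. The Hubbard model is the case of one type. Fix $v>0$.

**Definition 2.3** (Regular stationary solution). *A regular stationary solution of DMFT consists of a reservoir $(e,f)$ and a steady state $\Omega_i$ for each type, such that for both spins*
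$$Af\,d\omega=v^2\sum_ip_i\,d\nu_i^<,\qquad A(1-f)\,d\omega=v^2\sum_ip_i\,d\nu_i^>,\tag{2.3}$$
*and such that the Green functions $G^{\lessgtr}(t)=\sum_ip_i\int e^{i\omega t}d\nu_i^{\lessgtr}$ are Schwartz functions.*

All sites see the same reservoir, so these are the homogeneous solutions. Nothing is assumed about higher correlation functions.

**Definition 2.4** (Thermal and frozen distributions). *We call $f$ thermal if there are real numbers $\beta,\alpha_\uparrow,\alpha_\downarrow$ with*
$$f_\sigma(\omega)=\bigl(1+e^{\beta\omega-\alpha_\sigma}\bigr)^{-1}\quad\text{on }\{A_\sigma>0\}.$$
*We include the cases $\beta=\pm\infty$, where $f_\sigma=1_{\{\pm(\omega-\mu_\sigma)<0\}}$ with the same sign for both spins. We call $f$ frozen if, for some $\sigma$, the function $f_\sigma$ is identically $0$ or identically $1$ on $\{A_\sigma>0\}$.*

Negative temperatures must be allowed, since the lattice has bounded energy per site.

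**Results used in the proof.** Besides standard entropy inequalities and Szegő's first limit theorem for block Toeplitz matrices, we use three facts.

**Theorem 2.5** (Small incremental entangling [VMV13]). *Let a finite-dimensional system $P'PQQ'$ evolve under a Hamiltonian $W$ acting on $PQ$. Then $|\frac d{dt}S(P'P)|\le C\|W\|\log\min(\dim P,\dim Q)$, with a universal constant $C$.*

The version for mixed states follows by including a purification in $Q'$.

**Theorem 2.6** (Uniqueness of boundary values [SW64, Chapter 2]). *If $R\in L^\infty(\mathbb R^n)$ is supported in an orthant and its Fourier transform vanishes on a nonempty open set, then $R=0$.*

**Theorem 2.7** (Sums of squares [FP78]; see also [Gua97]). *A nonnegative function on $\mathbb R$ with bounded derivatives of order at most four is a finite sum of squares of real functions in $W^{2,\infty}(\mathbb R)$.*

**Remark 2.8.** A regular stationary solution may be taken to satisfy Assumption 2.1. Only the modes in the closed span of the $e_t$ are coupled to the site, and this sector is determined by $A$. We may thus replace $e$ by any vector with the same $A$, putting the decoupled modes independently in the state $\gamma_f$. By Theorem 2.7, $(1+\omega^2)^2A=\sum_{j\le k}q_j^2$, and we take $\hat e=(q_j/(1+\omega^2))_{j\le k}$. Continuity of $f$ on $\{A>0\}$ follows from (2.3).

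## 3 Stationarity Forces Gibbs States

**Theorem 3.1.** *Suppose that $U_i\neq0$ for at least one type $i$. Then every regular stationary solution of DMFT is thermal or frozen.*

*If it is thermal with finite $\beta$, then each $\Omega_i$, restricted to the algebra generated by all $c_\sigma(t)$, satisfies the KMS condition at inverse temperature $1$ for the flow $c^*_\sigma(u)\mapsto e^{-i\alpha_\sigma t}c^*_\sigma(u+\beta t)$.*

For $\beta\ne0$, the last statement says that all multi-time correlations of a site satisfy the KMS condition at inverse temperature $\beta$ and chemical potentials $\alpha_\sigma/\beta$. We prove Theorem 3.1 together with its counterpart for a prescribed reservoir.

**Theorem 3.2** (H-theorem). *Under Assumption 2.1, every steady state satisfies*
$$D:=\sum_\sigma\int\bigl(s(f'_\sigma)-s(f_\sigma)\bigr)\,d\omega\ \ge\ 0 .$$
*If $U\neq0$, both $A_\sigma$ are positive everywhere, and $f'=f$, then $f$ is thermal or frozen.*

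Assumption 2.1 is in force from now on. The first ingredient says that Wick's rule for one field extends to its correlations with *all* observables. It is proved in Appendix A.

**Lemma 3.3** (Integration by parts). *Let $\Omega$ be $\tau$-invariant. If $\Omega\circ a=\gamma_f$, then for all $g$ and all odd $X\in\mathcal A$,*
$$\Omega\bigl(a^*(g)X\bigr)=\Omega\bigl(\{a^*(fg),X\}\bigr),\qquad \Omega\bigl(a(g)X\bigr)=\Omega\bigl(\{a((1-f)g),X\}\bigr).\tag{3.1}$$
*If $\Omega\circ b=\gamma_f$, the same holds with $b$ in place of $a$.*

Lemma 3.3 gives the current formula of Meir and Wingreen [MW92]. Put $Y(g)=b^*(g)-a^*(g)$. By stationarity, the bounded forms
$$\Omega(\{a^*(g),Y(h)^*\}),\qquad \Omega(Y(g)Y(h)^*),\qquad \Omega(Y(h)^*Y(g))$$
are given by multipliers $M$, $N^<$ and $N^>$. The CAR for $b$ give $M+M^*+N^<+N^>=0$, while (3.1) gives $F'-f=f(M+M^*)+N^<$. By (2.2), $N^{\lessgtr}d\omega=4\pi^2|\hat e\rangle\langle\hat e|\,d\nu^{\lessgtr}$. Hence $F'-f$ equals $f'-f$ times the projection onto $\hat e(\omega)$, and
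$$(f'-f)\,d\omega=4\pi^2A\,\bigl((1-f)\,d\nu^<-f\,d\nu^>\bigr).\tag{3.2}$$

The second ingredient is proved in Appendix B.

**Proposition 3.4** (Entropy balance). *For every steady state, the integral $D$ converges absolutely and $D\ge0$. If $f'=f$, then $\Omega\circ b=\gamma_f$.*

The third ingredient says that no collision permitted by energy conservation is forbidden. Let $\delta_1,\delta_2,\delta_3$ be the graded commutators with $a^*_\uparrow(g_1)$, $a^*_\downarrow(g_2)$ and $a_\downarrow(g_3)$, respectively. These are mutually anticommuting graded derivations. Set
$$L(w_0;g_1,g_2,g_3)=\Omega\bigl(\delta_3\delta_2\delta_1\,c_\uparrow[w_0]\bigr).$$

**Lemma 3.5.** *Let $U\neq0$ and $\omega_0+\omega_3=\omega_1+\omega_2$, with $A_\uparrow(\omega_1)A_\downarrow(\omega_2)A_\downarrow(\omega_3)>0$. Let $I_j$ be open intervals around $\omega_j$. Then $L$ does not vanish identically on arguments with $\hat w_0\in C_c^\infty(I_0)$ and $\operatorname{supp}\hat g_j\subset I_j$.*

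*Proof.* The operator $\tau_u(\psi^*(g_{-u}))$ has vanishing graded commutator with every site operator $X(u)$. So (2.1) gives, for $w_g\in L^1$,
$$[a^*(g),X(u)\}=-i\int_{-\infty}^u w_g(t)\,[c^*(t),X(u)\}\,dt,$$
and there is an adjoint formula for $a(g)$. The integrand is again a polynomial in site operators at times at most $u$. Iterating with the Leibniz rule and using stationarity, we obtain
$$L=\int\overline{w_0(t)}\,R(t_1-t,t_2-t,t_3-t)\,w_{g_1}(t_1)w_{g_2}(t_2)\overline{w_{g_3}(t_3)}\;dt\,dt_1dt_2dt_3,$$
where $R$ is bounded and supported in $(-\infty,0]^3$. For $t_3<t_2<t_1<0$ we have, up to a constant phase,
$$R(t_1,t_2,t_3)=\Omega\Bigl(\bigl\{c_\downarrow(t_3),\bigl[c^*_\downarrow(t_2),\{c^*_\uparrow(t_1),c_\uparrow\}\bigr]\bigr\}\Bigr).$$
The equation of motion gives
$$c_\uparrow(u)=c_\uparrow-iu\bigl(\varepsilon_\uparrow c_\uparrow+Un_\downarrow c_\uparrow+\psi_\uparrow(e_\uparrow)\bigr)+o(u).$$
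As all $t_j$ tend to $-u$, the expectation above therefore tends to $iUu+o(u)$. Hence $R\ne0$.

Let $r(\xi)=\int R(t)e^{-i(\xi_1t_1+\xi_2t_2-\xi_3t_3)}dt$, a tempered distribution. Up to a constant, $L$ is the pairing of $r$ with
$$\overline{\hat w_0(\xi_1+\xi_2-\xi_3)}\;\hat w_{g_1}(\xi_1)\,\hat w_{g_2}(\xi_2)\,\overline{\hat w_{g_3}(\xi_3)} .$$
We may take $\hat w_0=1$ near $\omega_0$, and let the $\hat w_{g_j}$ be arbitrary test functions supported near $\omega_j$. If $L$ vanished identically, $r$ would vanish on an open set. This contradicts Theorem 2.6. ∎

*Proof of Theorems 3.1 and 3.2.*

**Step 1: the outgoing state equals the incoming state.** The inequality $D\ge0$ is part of Proposition 3.4. In the setting of Theorem 3.1, equations (2.3) and (3.2) give $\sum_ip_if_i'=f$. By concavity, the integrand of $\sum_ip_iD_i$ is nonpositive. Since every $D_i\ge0$ and $s$ is strictly concave, $f_i'=f$ almost everywhere for all $i$.

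In both theorems, Proposition 3.4 now shows that the outgoing state is $\gamma_f$. So (3.1) holds for both $a$ and $b$. In Steps 2–4, $\Omega$ is the steady state of a site with $U\neq0$.

**Step 2: detailed balance.** Let $\hat g_2,\hat g_3$ have disjoint supports, and put $Z=a^*_\uparrow(g_1)a^*_\downarrow(g_2)a_\downarrow(g_3)$. Its factors anticommute. For odd $X$, write $L_X(g_1,g_2,g_3)=\Omega(\delta_3\delta_2\delta_1X)$, and abbreviate $\bar f=1-f$. Removing the factors of $Z$ one at a time by (3.1) gives
$$\Omega(ZX)=-L_X(fg_1,fg_2,\bar fg_3),\qquad \Omega(XZ)=-L_X(\bar fg_1,\bar fg_2,fg_3).\tag{3.3}$$
Let $K(g_0,\dots,g_3)=L_{b_\uparrow(g_0)}(g_1,g_2,g_3)$. This form is bounded by $8\prod_j\|g_j\|$. By (2.2), it equals $-iL(w_{g_0};g_1,g_2,g_3)$ when $w_{g_0}\in L^1$.

Formula (3.1) for $b$ gives $\Omega(Z\,b_\uparrow(\bar fg_0))=\Omega(b_\uparrow(fg_0)Z)$. Together with (3.3),
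$$K(\bar fg_0,fg_1,fg_2,\bar fg_3)=K(fg_0,\bar fg_1,\bar fg_2,fg_3).\tag{3.4}$$
Define the continuous functions $A^<=Af$ and $A^>=A\bar f$. We claim that whenever $\omega_0+\omega_3=\omega_1+\omega_2$,
$$A^>_\uparrow(\omega_0)A^<_\uparrow(\omega_1)A^<_\downarrow(\omega_2)A^>_\downarrow(\omega_3)=A^<_\uparrow(\omega_0)A^>_\uparrow(\omega_1)A^>_\downarrow(\omega_2)A^<_\downarrow(\omega_3).\tag{3.5}$$

This is trivial if $\omega_2=\omega_3$ or if one of the four values of $A$ vanishes. Otherwise, let $W$ be the difference of the two sides, divided by the product of these values. Choose intervals $I_j\ni\omega_j$, with $I_2\cap I_3=\emptyset$, on which $A>0$ and $|f-f(\omega_j)|\le\eta$. Let $\kappa$ be the norm of $K$ on functions with frequencies in these intervals. Multilinearity and (3.4) give $|W|\kappa\le8\eta\kappa$. By Lemma 3.5, $\kappa>0$. As $\eta$ is arbitrary, $W=0$.

**Step 3: the spectrum is closed under collisions.** Define the open sets $P_\sigma=\{A^<_\sigma>0\}$, $Q_\sigma=\{A_\sigma^>>0\}$ and $E_\sigma=P_\sigma-Q_\sigma$. We claim that
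$$P_\uparrow+E_\downarrow\subset\overline{P_\uparrow},\qquad Q_\uparrow-E_\downarrow\subset\overline{Q_\uparrow},\tag{3.6}$$
and likewise with the spins exchanged. In Theorem 3.2 this follows directly from (3.5), because $A^<+A^>>0$ everywhere.

In Theorem 3.1, take $\omega_1\in P_\uparrow$, $\omega_2\in P_\downarrow$ and $\omega_3\in Q_\downarrow$, and suppose that $\omega_0=\omega_1+\omega_2-\omega_3\notin\overline{P_\uparrow}$. Then $\omega_2\ne\omega_3$, and by (2.3) the measure $\nu^<_\uparrow$ vanishes near $\omega_0$. Thus $c_\uparrow[w_0]$ annihilates the GNS vector whenever $\hat w_0$ is supported there. The first identity in (3.3) gives
$$L(w_0;fg_1,fg_2,\bar fg_3)=0 .$$
The three multipliers are invertible near $\omega_1,\omega_2,\omega_3$, which contradicts Lemma 3.5. The second inclusion follows in the same way from $\nu^>_\uparrow$ and the second identity in (3.3).

**Step 4: the functional equation.** If one of the sets $P_\sigma,Q_\sigma$ is empty, then $f$ is frozen. Assume that none is.

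Suppose first that one of the sets $E_\sigma$, say $E_\downarrow$, contains numbers of both signs. Being open, it generates $\mathbb R$ as a semigroup. By (3.6), $P_\uparrow$ and $Q_\uparrow$ are dense. Then $E_\uparrow$ contains both signs, so $P_\downarrow$ and $Q_\downarrow$ are dense too. Hence $\ell_\sigma=\log(A^>_\sigma/A^<_\sigma)$ is finite and continuous on a dense open set. By (3.5),
$$\ell_\uparrow(\omega+u)-\ell_\uparrow(\omega)=\ell_\downarrow(\omega'+u)-\ell_\downarrow(\omega')$$
whenever all terms are defined. Finite intersections of dense open sets are nonempty. So the common value is defined for every $u$, depends only on $u$, is additive, and is continuous at $0$. It therefore equals $\beta u$ for some $\beta\in\mathbb R$. By continuity, $A^>_\sigma=e^{\beta\omega-\alpha_\sigma}A^<_\sigma$ everywhere.

Otherwise each $E_\sigma$ has a single sign. If $E_\downarrow$ is negative, (3.6) shows that $P_\uparrow$ is unbounded below, so $E_\uparrow$ is negative too. Then $P_\sigma$ lies below $Q_\sigma$ for both spins, which is the case $\beta=+\infty$. Positive $E_\downarrow$ gives $\beta=-\infty$ in the same way.

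**Step 5: the KMS condition.** Let $\beta$ be finite in Theorem 3.1. Subtract the identities (3.1) for $a$ and $b$ and use (2.2). This gives
$$\Omega_i\bigl(c_\sigma^*[w]\,X\bigr)=\Omega_i\bigl(X\,c_\sigma^*[e^{-(\beta\omega-\alpha_\sigma)}w]\bigr)$$
for odd $X$ and $\hat w\in C_c^\infty(\{A_\sigma>0\})$. For even $X$ both sides vanish. By (2.3), the measures $\nu_i^{\lessgtr}$ are carried by $\{A>0\}$, so the identity extends to all $\hat w\in C_c^\infty(\mathbb R)$. This identity and its adjoint move the factors of any monomial cyclically, one at a time. That is the KMS condition on a dense invariant algebra of analytic elements. ∎

We now turn to quenches, using the Hamiltonian form of time-dependent DMFT [GBEK13]. The reservoir consists of a one-particle space for each spin, a spin-diagonal gauge-invariant quasi-free state $\gamma$, and continuous curves $e_\sigma(t)$, $t\ge0$. A site of type $i$ starts in a state $\rho_i\otimes\gamma$ and evolves under
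$$H_i(t)+\sum_\sigma\bigl(c^*_\sigma\psi_\sigma(e_\sigma(t))+\text{h.c.}\bigr),$$
where the parameters of the site Hamiltonian $H_i(t)$ are eventually constant. Put
$$G^<(t,u)=\sum_ip_i\langle c^*(t)c(u)\rangle_i,\qquad G^>(t,u)=\sum_ip_i\langle c(u)c^*(t)\rangle_i .$$
Self-consistency requires $v^2G^{\lessgtr}$ to equal the corresponding correlations of $\psi^*(e(t))$ and $\psi(e(u))$ in $\gamma$.

**Corollary 3.6** (No permanent prethermal plateau). *Suppose that some final interaction $U_i$ is nonzero. Assume that $G^{\lessgtr}(t+u,t)$ converges as $t\to\infty$ to a Schwartz function of $u$, and that $|G^{\lessgtr}(t,u)|\le\phi(t-u)$ for some $\phi\in L^1(\mathbb R)$. Then the limit is thermal or frozen.*

Appendix C shows that the limit is a regular stationary solution, so that Theorem 3.1 applies.

**Remark 3.7** (Relation to dynamical stability). The hypothesis $f'=f$ in Theorem 3.2 follows from a weak form of norm stability under the single perturbation $V$. Suppose that the orbit of $\rho\otimes\gamma_f$ stays within a fixed distance less than $2$ of its starting point. Then any Cesàro limit point has a nonzero normal part relative to $\mathrm{tr}\otimes\gamma_f$, and this part is invariant. After normalization, its incoming and outgoing states both equal $\gamma_f$, because $\gamma_f$ is mixing. The interaction is essential: for $U=0$ scattering is elastic, and $f'=f$ for every $f$.

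**Remark 3.8** (What remains open). These results fall short of a proof of approach to equilibrium.

- They do not exclude solutions that oscillate forever.
- They do not cover stationary solutions with slowly decaying Green functions. Rapid decay is expected at positive temperature, but we do not prove it, even for thermal solutions.
- They do not cover two-sublattice solutions. There a site and its reservoir need not have the same distribution a priori, so Step 1 does not apply.

## A A Quasi-Free Field Obeys Wick's Rule Against All Observables

*Proof of Lemma 3.3.* We treat $a$; for $b$, reverse the direction of time. The second identity in (3.1) follows from the first by taking adjoints. Fix $g$ and an odd $X$, both of norm at most one. We must show that
$$d:=\Omega\bigl(a^*(\bar fg)X-Xa^*(fg)\bigr)=0 .$$
By invariance, $d$ is unchanged when $(g,X)$ is replaced by $(g_t,\tau_tX)$. Also, $\|a^*(h_t)-\psi^*(h_t)\|\to0$ as $t\to\infty$ for every $h$. Hence
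$$d=\lim_{t\to\infty}\Omega\bigl(\psi^*(\bar fg_t)\,\tau_tX-\tau_tX\,\psi^*(fg_t)\bigr).\tag{A.1}$$

*Modes that have not yet arrived.* Fix $u\ge1$, and let $\mathcal B$ be generated by the reservoir modes supported in $[u,\infty)$. Assumption 2.1 gives $\|e\,1_{\{|t|\ge u\}}\|\le Cu^{-2}$. So for $B\in\mathcal B$ and $t\le0$,
$$\|[V_t,B]\|\le C(u+|t|)^{-2}\|B\| .$$
Integrating the derivative of $\tau_t\tau^0_{-t}(B)$ yields $\|a(B)-B\|\le C\|B\|/u$. The restrictions of $\Omega$ and $\gamma_f$ to $\mathcal B$ therefore differ by at most $C/u$ in norm.

Let $\pi$ be the GNS representation of $\Omega$. Split $\pi|_{\mathcal B}$ into its part normal relative to $\gamma_f|_{\mathcal B}$ and its disjoint part. The corresponding projection is even and central in $\pi(\mathcal B)''$. It thus also commutes with all modes outside $\mathcal B$, and so is central in $\pi(\mathcal A)''$. We obtain even positive functionals with
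$$\Omega=\Omega_1+\Omega_2,\qquad \|\Omega_2\|\le C/u,\qquad \Omega_1|_{\mathcal B}\ \text{normal relative to }\gamma_f|_{\mathcal B} .$$

*A finite memory.* The function $t\mapsto e_t1_{(-\infty,u)}$ is Bochner integrable on $[0,\infty)$. Choose a finite-rank projection $P$ on $L^2((-\infty,u);\mathbb C^k)$ such that, for both spins,
$$\int_0^\infty\|(1-P)e_t1_{(-\infty,u)}\|\,dt\le1/u .$$
Let $\mathcal C$ be generated by $\mathcal B$, the site, and the modes in the range of $P$. The operator $\tau_tX$ is obtained from $\tau_t^0X$ by conjugation with the propagator of $(V_{t'})_{0\le t'\le t}$. Duhamel's formula puts this propagator within $C/u$ of a unitary in $\mathcal C$, uniformly in $t$. Since $\operatorname{dist}(\tau_t^0X,\mathcal C)\to0$,
$$\limsup_{t\to\infty}\operatorname{dist}(\tau_tX,\mathcal C)\le C/u.\tag{A.2}$$

*Conclusion.* A Jordan–Wigner transformation identifies $\mathcal C$ with $M_n\otimes\mathcal B$. A positive functional on this algebra is dominated by $n^2$ times the product of the normalized trace with its marginal. Hence $\Omega_1|_{\mathcal C}$ is normal relative to $\mathrm{tr}\otimes\gamma_f|_{\mathcal B}$.

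Adjoin auxiliary modes that complete $\mathcal B$ to a full copy of the reservoir. Then $\Omega_1|_{\mathcal C}$ extends to a functional $\tilde\Omega$ that is normal relative to the quasi-free state $\Psi=\mathrm{tr}\otimes\gamma_f$ of the enlarged algebra. Wick's theorem gives $\Psi(\psi^*(\bar fg_t)Y)=\Psi(Y\psi^*(fg_t))$ for all $Y$. It follows that
$$\sup_{Y\text{ odd},\ \|Y\|\le1}\bigl|\tilde\Omega\bigl(\psi^*(\bar fg_t)Y-Y\psi^*(fg_t)\bigr)\bigr|\longrightarrow0.\tag{A.3}$$
Indeed, by norm approximation it suffices to consider functionals $\Psi(B^*\cdot B)$ with $B$ a polynomial of definite parity. The graded commutators of $\psi^*(h_t)$ with $B$ and $B^*$ tend to zero, so (A.3) reduces to Wick's theorem.

The fields in (A.1) lie in $\mathcal B$ up to $o(1)$. Combining (A.1)–(A.3) gives $|d|\le C/u$, with $C$ independent of $u$. Let $u\to\infty$. ∎

## B The Entropy Balance

*Proof of Proposition 3.4.* Let $\varrho=\Omega\circ b$. Let $\gamma'$ be the spin-diagonal gauge-invariant quasi-free state with symbol $F'$.

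*High frequencies.* The measure $\nu^<+\nu^>$ has mass one. By (3.2) and Assumption 2.1,
$$\int_{|\omega|>\Lambda}|f'-f|\le4\pi^2\sup_{|\omega|>\Lambda}A\le C\,\|\hat e\,1_{\{|\omega|>\Lambda\}}\|\,\|\partial_\omega\hat e\|\le C/\Lambda.\tag{B.1}$$
The function $s_*(x)=s(\min(x,\frac12))$ is a concave modulus of continuity for $s$. By Jensen's inequality, the integral of $|s(f')-s(f)|$ over $\Lambda<|\omega|<2\Lambda$ is $O(\Lambda^{-1}\log\Lambda)$. Summing over dyadic $\Lambda$ proves absolute convergence.

*A window of modes.* Let $\varphi$ be a Meyer scaling function [Mey92]. This is a Schwartz function with orthonormal integer translates, whose Fourier transform is supported in $[-\frac{4\pi}3,\frac{4\pi}3]$ and constant on $[-\frac{2\pi}3,\frac{2\pi}3]$. For small $h>0$ put $\varphi_j(t)=h^{-1/2}\varphi(t/h-j)$. The closed span of all the $\varphi_j$ contains every function with frequencies in $|\omega|\le2/h$.

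Let $\mathcal F$ be the system of modes $\varphi_1,\dots,\varphi_N$ in all channels and spins. Let $P$ be the projection onto these modes, and put $T=Nh$. For $t\in[0,T]$,
$$\|(1-P)e_t\|\le Ch+C_h\bigl(1+\min(t,T-t)\bigr)^{-2},$$
and for $t\notin[0,T]$,
$$\|Pe_t\|\le C_h\bigl(1+\operatorname{dist}(t,[0,T])\bigr)^{-2}.$$
The term $Ch$ bounds the high frequencies of $e$. For the other terms, split $e_t$ at half the indicated distance from $t$. Then use the decay of $\varphi$ for the near part and Bessel's inequality for the far part.

The states $\Omega_t=\Omega\circ\tau_t\circ\tau^0_{-t}$ evolve with Hamiltonian $V_t$. On $\mathcal F$ they tend to $\gamma_f$ as $t\to-\infty$ and to $\varrho$ as $t\to+\infty$. For $t\in[0,T]$ we follow the entropy of $\mathcal F$ together with the site. This changes only through the coupling with $(1-P)e_t$. For other $t$ we follow the entropy of $\mathcal F$ alone, which changes only through the coupling with $Pe_t$.

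In either case the coupling joins the site to two reservoir modes. Theorem 2.5 applies in a Jordan–Wigner ordering that makes these four modes adjacent. Adding or removing the site changes the entropy by at most $\log4$. Therefore
$$S(\varrho|_{\mathcal F})\ge S(\gamma_f|_{\mathcal F})-ChT-C_h.\tag{B.2}$$

*Gaussian entropies.* Szegő's theorem gives
$$\lim_{N\to\infty}\frac{S(\gamma'|_{\mathcal F})}{T}=\sum_\sigma\int_{-\pi/h}^{\pi/h}\operatorname{Tr}s(F'_{\sigma,h})\,\frac{d\omega}{2\pi},$$
where
$$F'_h(\omega)=\sum_{m\in\mathbb Z}2\pi|\hat\varphi(h\omega+2\pi m)|^2\,F'(\omega+2\pi m/h)$$
is a convex combination. The same formula holds for $\gamma_f$. For $|\omega|\le2/h$ we have $F'_h=F'$, and the two integrands differ by $s(f')-s(f)$. The remaining frequencies contribute $O(h\log\frac1h)$ to the difference, by (B.1), Weyl's eigenvalue inequality and the concavity of $s_*$.

The states $\varrho$ and $\gamma'$ have the same occupation numbers in the eigenmodes of $\gamma'|_{\mathcal F}$. Their relative entropy on $\mathcal F$ is thus $\Sigma=S(\gamma'|_{\mathcal F})-S(\varrho|_{\mathcal F})$. With (B.2),
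$$0\le\limsup_{N\to\infty}\frac{\Sigma}{T}\le\frac D{2\pi}+O\Bigl(h\log\frac1h\Bigr).\tag{B.3}$$
Letting $h\to0$ proves $D\ge0$.

*The equality case.* We adapt the proof of the quantum Marton inequality in [DMTL21]. Let $X$ be an even monomial in reservoir operators whose test functions $g_i$ satisfy $\hat g_i\in C_c^\infty$. Put $Q=\sum_{t=1}^{\lfloor T\rfloor}\tau^0_tX$, and let $Q_{\mathcal F}$ be its trace-preserving conditional expectation onto $\mathcal F$. For small $h$, all translates of the $g_i$ lie in the closed span of the $\varphi_j$. Their rapid decay then gives $\|Q-Q_{\mathcal F}\|\le C_h$.

Choose an orthonormal basis of modes $u_1,u_2,\dots$, each of definite spin, in which $\gamma'|_{\mathcal F}=\bigotimes_m\gamma_m$. The commutator of $Q$ with $\psi(u_m)$ or $\psi^*(u_m)$ has the form
$$\sum_{i,t}\lambda_{i,t}\,\tau_t^0Y_i,\qquad |\lambda_{i,t}|\le|\langle u_m,(g_i)_t\rangle|,$$
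with fixed odd monomials $Y_i$. We have $\sum_t\|\{\tau^0_tY_i,Y_i^*\}\|<\infty$, and $\|Z\|^2\le\|\{Z,Z^*\}\|$ for every $Z$. So the norm of this commutator is at most $C_X\,l_m$, where
$$l_m^2=\sum_{i,t}|\langle u_m,(g_i)_t\rangle|^2,\qquad \sum_ml_m^2\le C_XT .$$
The constants $C_X$ do not depend on $h$ or $N$. The same commutator bound holds for $Q_{\mathcal F}$. Averaging over conjugations by the Majorana operators of mode $m$ shows that $Q_{\mathcal F}$ is within $C_Xl_m$ of an even element of the algebra of the other modes.

Write $\varrho_{\le m}$ for the restriction of $\varrho$ to the first $m$ modes. On $\mathcal F$,
$$\varrho-\gamma'=\sum_m\bigl(\varrho_{\le m}-\varrho_{<m}\otimes\gamma_m\bigr)\otimes\gamma_{>m}.$$
The $m$-th term vanishes on the algebra of the modes other than $m$. By Pinsker's inequality its norm is at most $\sqrt{2\Sigma_m}$, where
$$\Sigma_m=S(\varrho_{<m})+S(\gamma_m)-S(\varrho_{\le m}),\qquad \sum_m\Sigma_m=\Sigma .$$
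Stationarity and the Cauchy–Schwarz inequality now give
$$\lfloor T\rfloor\,|\varrho(X)-\gamma'(X)|\le C_X\sqrt{T\Sigma}+C_h .$$
If $f'=f$, then $D=0$ and $\gamma'=\gamma_f$. Divide by $T$, let $N\to\infty$ and then $h\to0$, and use (B.3). This gives $\varrho(X)=\gamma_f(X)$. Odd monomials vanish in both states, so $\varrho=\gamma_f$. ∎

## C Limits of Quenches Are Stationary Solutions

*Proof of Corollary 3.6.* The Green functions are uniformly Lipschitz at late times, so their convergence is locally uniform. Use their limits in (2.3) to define $A$ and $f$, and take $\hat e=\sqrt A$. It suffices to work in the coupled sector, which is spanned by the $e_u$, $u\in\mathbb R$. Self-consistency gives, locally uniformly,
$$\langle e(t+u),e(t+u')\rangle\longrightarrow\langle e_u,e_{u'}\rangle.\tag{C.1}$$

For a polynomial $B$ in the site operators and finitely many $\psi^{(*)}(e_u)$, let $B^{(t)}$ be the same polynomial with $e(t+u)$ in place of $e_u$. By (C.1), $\|B^{(t)}\|\to\|B\|$. Let $\Omega_{i,t}(B)$ be the expectation of $B^{(t)}$ in the state at time $t$ of the system with a site of type $i$. Along a common subsequence, the time averages of these expectations converge and define states $\Omega_i$.

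On a bounded time interval, the Dyson series can be approximated uniformly by polynomials. Hence (C.1) shows that applying $\tau_u$ corresponds asymptotically to shifting $t$ by $u$. It follows that $\Omega_i$ is invariant, and that its multi-time correlations are limits of the time-averaged ones. In particular, (2.3) holds.

It remains to identify the incoming state. By (2.1),
$$a^*(e_u)=\psi^*(e_u)-i\int_{-\infty}^0\langle e_{u'},e_u\rangle\,c^*(u')\,du'.$$
In the time-dependent model, the initial operator $\psi^*(e(t+u))$ equals its Heisenberg evolution to time $t$ minus
$$i\int_{-t}^0\langle e(t+u'),e(t+u)\rangle\,c^*(t+u')\,du'.$$
The kernel is bounded by $2v^2\phi(u-u')$, so both integrals can be truncated with an error that is uniformly small in norm. Expectations of polynomials in the $a^{(*)}(e_u)$ are therefore limits of the corresponding expectations of the initial operators in $\gamma$. The latter obey Wick's rule, and their two-point functions converge to those of $\gamma_f$.

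Thus $\Omega_i\circ a=\gamma_f$. The limit is a regular stationary solution, and Theorem 3.1 completes the proof. ∎
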